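\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\tw}{\theta_{\rm w}}
\newcommand{\les}{\lesssim}

\begin{document}
\title{\bf Global classical solutions of the steady compressible Prandtl
equations with heat conduction, temperature-dependent viscosity and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the steady two-dimensional boundary layer equations of a viscous,
heat-conducting perfect gas have a unique classical solution on every interval on
which the pressure does not increase, and that the layer does not separate. The
Mach number, the prescribed wall temperature and the incoming profiles may be
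arbitrarily large. The viscosity may follow Sutherland's law or any power law
$\theta^\alpha$ with $\frac12\le\alpha\le\frac32$, and the Prandtl number may be
any number in $[\frac12,1]$. This extends to gases the global existence theorem
proved by Oleinik in 1963 for incompressible fluids. The proof regards the mass
flux as a density which vanishes at the wall. It rests on estimates weighted by
negative powers of the temperature, which need no lower bound for this density.
\end{abstract}

\tableofcontents

\section{Introduction}

The steady laminar boundary layer of a perfect gas along the wall $\{y=0\}$ is
described, for $0<x\le T$ and $y>0$, by
\begin{equation}\label{P}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\qquad p(x)=R\rho\theta,\\
\rho(uu_x+vu_y)+p'(x)=(\mu(\theta)u_y)_y,\\
\rho(u\theta_x+v\theta_y)-up'(x)=(\kappa(\theta)\theta_y)_y+\mu(\theta)u_y^2 .
\end{cases}
\end{equation}
Here $\rho$ is the density, $(u,v)$ the velocity and $\theta$ the temperature.
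The pressure $p$ is imposed by the outer flow, $\mu$ is the viscosity, $\kappa$
the heat conductivity and $R>0$ the gas constant. The specific heat at constant
pressure is normalized to one. We prescribe
\begin{equation}\label{BC}
(u,\theta)|_{x=0}=(u_0,\theta_0),\quad (u,v,\theta)|_{y=0}=(0,0,\tw(x)),\quad
\lim_{y\to\infty}(u,\theta)=(U,\Theta)(x).
\end{equation}
This is the basic model for skin friction and aerodynamic heating in high-speed
flight, see \cite{St}.

For incompressible fluids the theory is well developed. Oleinik \cite{Ol,OS}
proved that a classical solution exists for small $x$, and for all $x$ when
$p'\le0$. We refer to \cite{Se,Iy} for its behavior far downstream, to \cite{GI}
for higher regularity, and to \cite{DM,SWZ} for separation when $p'>0$.

For gases, global results have relied on special structure. If $\mu$ is
proportional to $\theta$ and $p$ is constant, the Howarth--Dorodnitsyn variables
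decouple the momentum equation. If $\mu$ is proportional to $\theta$, the Prandtl
number $\mu/\kappa$ is one and the total enthalpy $\theta+u^2/2$ is constant, the
Illingworth--Stewartson transformation gives the incompressible equations. Both
reductions can be found in \cite{St}. Self-similar solutions were constructed by
McLeod and Serrin \cite{MS}. Wang, Xie and Yang \cite{WXY} solved the unsteady
isentropic problem locally in time. We also recall work of Y. Guo and Y. Wang on
Prandtl expansions for steady heat-conducting flow, which as far as we know
concerns short intervals in $x$. To our knowledge it has remained open whether
Oleinik's global theorem holds for \eqref{P} with the transport coefficients of a
real gas, such as air.

There are three obstacles. First, hot gas is accelerated more strongly than the
outer flow, so $u$ can exceed $U$, and its size depends on that of $\theta$.
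Second, the total enthalpy has no maximum principle unless $\kappa=\mu$. Third,
barriers at the wall require regularity of the coefficient $\rho\mu(\theta)$,
which depends on the solution. A temperature-dependent viscosity is also a known
difficulty for the one-dimensional Navier--Stokes equations, where the large-data
results of \cite{WZhao,WZhang} take $\mu\sim\theta^\alpha$ with $\alpha$ small.

Our starting point is the work of Wen and Zhu \cite{WZ} on symmetric flows with
vacuum. They multiply the temperature equation by a negative power of $\theta$,
so that heat conduction and viscous heating both become dissipative terms. They
then combine the $H^1$ estimate of the velocity with an estimate for the Kirchhoff
transform of $\theta$. At no point is a lower bound of the density used. If $x$ is
read as time, \eqref{P} is a one-dimensional flow with density $\rho u$, and the
wall is a permanent vacuum. Estimates of this kind therefore suit the problem.

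We add two ingredients. We attach the negative power of $\theta$ to the velocity
gradient itself, which absorbs the terms produced by $\mu'(\theta)$
(Lemma \ref{H1u}). We also combine such products with Hardy weights, which
controls the temperature at the wall before anything is known about the wall shear
(Lemmas \ref{Hu} and \ref{Hh}). Functionals of the form $\int f^ng^{-r}$ are
familiar in chemotaxis, see Winkler \cite{Wi}. Lemma \ref{reg} follows an argument
known for the thermistor problem \cite{YL}, and Lemma \ref{adm} adapts Krylov's
boundary estimate \cite{Kr}.

\medskip\noindent{\bf Notations:}

(i) $f_+=\max\{f,0\}$, and ${\bf 1}_E$ is the indicator function of $E$.

(ii) $c$ and $C$ are positive constants, and $f\les g$ means $f\le Cg$.

(iii) $w=u^2$, $h=\theta-\tw$ and $g=-Rp'/p$.

\medskip
Section 2 states the results and Section 3 contains two lemmas. Section 4 proves
the global estimates. Section 5 proves regularity at the wall and uniqueness.

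\section{Main results}

\subsection{Assumptions}

Let $T>0$ be arbitrary.

\medskip\noindent
$(A_1)$: $\mu\in C^\infty(0,\infty)$ is positive,
$\frac12\le\theta\mu'/\mu\le\frac32$, and $\kappa=k\mu$ with a constant
$k\in[1,2]$.

\medskip\noindent
$(A_2)$: $p,U,\Theta,\tw$ are smooth and positive on $[0,T]$, and $p'\le0$. The
outer flow satisfies the Euler equations $UU'=g\Theta$, $\Theta'=-g\Theta$.

\medskip\noindent
$(A_3)$: $u_0,\theta_0$ are smooth on $[0,\infty)$ with all derivatives bounded,
and $u_0-U(0)$, $\theta_0-\Theta(0)\in H^1(0,\infty)$. Moreover $\theta_0>0$,
$\theta_0(0)=\tw(0)$, $u_0(0)=0<u_0'(0)$, and $u_0>0$ for $y>0$.

\subsection{Global solutions in von Mises variables}

In the variables $t=x$ and $\psi=\int_0^y\rho u\,dy$, system \eqref{P} becomes
\begin{equation}\label{VM}
u_t=(au_\psi)_\psi+\frac{g\theta}{u},\qquad
\theta_t=k(a\theta_\psi)_\psi+au_\psi^2-g\theta,
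\end{equation}
where
\[
a=Au,\qquad A=\rho\mu=\frac{p(t)\mu(\theta)}{R\theta}.
\]
We keep the names $u_0,\theta_0$ for the data as functions of $\psi$.

\begin{theorem}\label{T1}
Assume $(A_1)$--$(A_3)$. Then \eqref{VM} has a solution with data
$(u_0,\theta_0)$ which is smooth on $[0,T]\times(0,\infty)$ and satisfies, for
some $\delta>0$,
\begin{equation}\label{bounds}
c\min\{\psi,1\}\le u^2\le C\min\{\psi,1\},\qquad c\le\theta\le C,\qquad
|\theta-\tw|\le C\psi^\delta .
\end{equation}
As $\psi\to\infty$, $(u,\theta)\to(U,\Theta)$ uniformly on $[0,T]$.
\end{theorem}

\subsection{Global classical solutions}

\begin{definition}
A classical solution of \eqref{P}--\eqref{BC} is a solution $(u,v,\theta)$,
continuous on $[0,T]\times[0,\infty)$, such that $v_y$, the first derivatives of
$u,\theta$, and $u_{yy},\theta_{yy}$ are continuous for $y>0$, and
\[
c\min\{y,1\}\le u\le C\min\{y,1\},\qquad c\le\theta\le C,\qquad|\theta_y|\le C .
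\]
\end{definition}

\begin{theorem}\label{T2}
Assume $(A_1)$--$(A_3)$ and, as $y\to0$, the compatibility conditions
\begin{equation}\label{comp}
\begin{cases}
(\mu(\theta_0)u_0')'-p'(0)=O(y^2),\\
(\kappa(\theta_0)\theta_0')'+\mu(\theta_0)(u_0')^2+u_0p'(0)-\rho_0u_0\tw'(0)=O(y^2),
\end{cases}
\end{equation}
where $\rho_0=p(0)/(R\theta_0)$. Then \eqref{P}--\eqref{BC} has a unique classical
solution on $[0,T]\times[0,\infty)$. The functions
$u_y,\theta_y,u_{yy},\theta_{yy}$ are bounded and continuous up to the wall, and
\[
\min_{0\le x\le T}u_y(x,0)>0 .
\]
\end{theorem}

\begin{remark}
$(A_1)$ includes the Chapman--Enskog laws $\mu\sim\theta^\alpha$,
$\frac12\le\alpha\le1$, and Sutherland's law $\mu\sim\theta^{3/2}/(\theta+S)$.
The Prandtl number $1/k$ is about $2/3$ for monatomic gases and $0.72$ for air.
\end{remark}

\begin{remark}
No smallness or monotonicity of the data is assumed. If $(A_2)$ holds on
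$[0,\infty)$, the solution exists for all $x\ge0$. The first condition in
\eqref{comp} corresponds to the one in Oleinik's theorem.
\end{remark}

\begin{remark}
We do not treat insulated walls, adverse pressure gradients, or Prandtl numbers
outside $[\frac12,1]$. We do not claim that the ranges in $(A_1)$ are optimal.
\end{remark}

\section{Preliminaries}

By $(A_3)$, at $t=0$ the function $\sqrt\psi$ is smooth in $y$ with positive
derivative. Hence $w_0=u_0^2$ and $\theta_0$ are smooth functions of $\sqrt\psi$
on $[0,1]$, and $w_0=c\psi+O(\psi^{3/2})$. For $\psi\ge1$ all their derivatives
are bounded, and they differ from their limits by $H^1$ functions.

\begin{lemma}\label{alg}
{\rm(i)} For $\frac12\le k\le2$ and $|b|\le1$, the quadratic form
\[
Q_{k,b}=kX^2-4(1+k)XY+20Y^2-2Z(kX-4Y)-2kZ\big(X-(4+b)Y\big)+6kZ^2
\]
is uniformly positive definite.

{\rm(ii)} For $1\le k\le2$, $|b|\le\frac12$ and $r=\frac14$, the same is true of
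\[
2(X-rY)(X-bY)-2krXY+kr(r+1)Y^2 .
\]
\end{lemma}

\begin{proof}
In (i) the leading principal minors are $k$, $4(3k-1-k^2)$ and
$k\big(24k-8-(8+b^2)k^2\big)$. The two brackets are concave in $k$ and positive at
$k=\frac12$ and $k=2$. In (ii) the determinant is
\[
2kr-b^2-2(k-1)br-(1+k^2)r^2\ge\tfrac1{16}(4k-1-k^2)\ge\tfrac18 .\qedhere
\]
\end{proof}

\begin{lemma}\label{reg}
Let $(u,\theta)$ be a classical solution in $(-1,0]\times(-1,1)$ of
\[
u_t=(au_\psi)_\psi+f_1,\qquad\theta_t=k(a\theta_\psi)_\psi+\gamma(u)au_\psi^2+f_2 .
\]
Suppose that $(t,u,\theta)$ stays in a compact box on which $a,f_1,f_2,\gamma$ are
smooth functions of these variables and $a>0$. Then every derivative of
$(u,\theta)$ is bounded in $(-\frac12,0]\times(-\frac12,\frac12)$, in terms of
$k$, the box, $\min a$ and bounds for these functions and their derivatives.

The same holds if the cylinder is cut off either by an initial line with smooth
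data, or by a lateral line with smooth Dirichlet data or homogeneous Neumann data.
\end{lemma}

\begin{proof}
We use the scalar linear theory in \cite{LSU,Li}. By the De Giorgi--Nash theorem,
$u$ is H\"older continuous with some exponent $\alpha$. Caccioppoli's inequality
then gives $\iint_{Q_r}u_\psi^2\les r^{1+2\alpha}$ on parabolic cylinders of
radius $r$.

Let $\Gamma''=\gamma$ and $E=\theta+\Gamma(u)$. Then
\[
E_t=\big(kaE_\psi+(1-k)a\Gamma'(u)u_\psi\big)_\psi+f_2+\Gamma'(u)f_1 .
\]
Let $E^r$ solve $E^r_t=(kaE^r_\psi)_\psi$ in $Q_r$ with the parabolic boundary
values of $E$. The energy inequality gives
$\iint_{Q_r}|E-E^r|^2\les r^{3+2\alpha}$, and $E^r$ obeys the De Giorgi--Nash
estimate. By Campanato's iteration, $E$ is H\"older continuous, and hence so are
$\theta$ and $a$.

Schauder estimates in divergence form give H\"older bounds first for $u_\psi$ and
then for $\theta_\psi$. Higher derivatives follow by iteration. Each of these
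steps is also valid at the boundaries listed.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For small $\e>0$ let $L=1/\e$, $I=(0,L)$ and $\gamma=(1-\e/u)^2$. Consider
\begin{equation}\label{app}
\begin{cases}
u_t=(au_\psi)_\psi+g\theta/u,\qquad
\theta_t=k(a\theta_\psi)_\psi+\gamma au_\psi^2-g\theta,\\
(u,\theta)|_{\psi=0}=(\e,\tw),\qquad(u_\psi,\theta_\psi)|_{\psi=L}=0 .
\end{cases}
\end{equation}
Let $\zeta$ be a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
At $t=0$ we take
\[
w=\e^2+\zeta(\psi/\e^2)w_0,\qquad h=\zeta(\psi/\e^2)(\theta_0-\tw(0)).
\]
We modify these data on $(L-1,L)$, keeping their range and uniform $C^1$ bounds,
so that they are constant near $L$.

By \cite{Am}, \eqref{app} has a local solution. It is smooth for $t>0$, and
$u_\psi,\theta_\psi$ are continuous up to $t=0$. We estimate it on any closed time
interval $[0,T']\subset[0,T]$ on which it exists. Integrals are taken over $I$ or
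$(0,T')\times I$. Constants may depend on the data, on $T$ and on the exponent $n$
below, but not on $\e$ or $T'$. All functionals used below are bounded at $t=0$,
uniformly in $\e$.

Since $g\ge0$, the minimum principle gives $u\ge\e$ and $\theta\ge c$. In
particular $0\le\gamma\le1$. With $b=1-\theta\mu'/\mu$, assumption $(A_1)$ gives
\begin{equation}\label{A}
|b|\le\tfrac12,\qquad A_\psi=-bA\theta_\psi/\theta,\qquad
\theta^{-1/2}\les A\les\theta^{1/2}.
\end{equation}
For a function $F(t,u,\theta)$ and a weight $\chi(\psi)$ which produce no boundary
term at $\psi=0$, we have
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\int\chi F&+\int\chi a\big(F_{uu}u_\psi^2+(1+k)F_{u\theta}u_\psi\theta_\psi
+kF_{\theta\theta}\theta_\psi^2\big)+\int\chi'a(F_uu_\psi+kF_\theta\theta_\psi)\\
&=\int\chi\Big(\gamma F_\theta au_\psi^2+\frac{g\theta}uF_u-g\theta F_\theta+F_t\Big).
\end{split}
\end{equation}

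\medskip\noindent{\bf Step 1: Basic energy estimates}

Put
\[
\bar u=\e+(U-\e)\min\{\psi,1\},\qquad\bar\theta=\tw+(\Theta-\tw)\min\{\psi,1\}.
\]
Let $K/2-1$ be an upper bound for $u_0,\theta_0,U,\Theta,\tw$, and write
$\tilde u=(u-K)_+$, $\tilde\theta=(\theta-K)_+$.

\begin{lemma}\label{energy}
For every sufficiently large $n$,
\begin{gather*}
\sup_t\int\Big((u-\bar u)^2+(\theta-\bar\theta)^2+\tilde u^n
+\tilde\theta^n(1+u^{-4})\Big)\le C,\\
\iint\Big(a(1+u^n)u_\psi^2+a\theta_\psi^2
+g\frac{\bar u}u{\bf 1}_{\{u\le\bar u/2\}}\Big)\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Let $F_1=(\theta-\bar\theta)^2$, $F_2=\tilde\theta^nu^{-4}$,
$F_3=\tilde u^{2n-4}$ and $F_4=(u-\bar u)^2$. Put $Y=u_\psi/u$ and
\[
\mathcal E=1+\int(F_1+F_2+F_3+F_4),\qquad\mathcal D=\int a(1+u^{2n-6})u_\psi^2 .
\]
By \eqref{A}, $\int_0^1a\les\mathcal E$.

Multiply the temperature equation by $\theta-\bar\theta$ and use
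$\Theta'=-g\Theta$. Young's inequality gives
$\tilde\theta u^2\le F_2+u^{2+6/(n-1)}$, so
\begin{equation}\label{e1}
\frac d{dt}\int F_1+c\int a\theta_\psi^2
\le C\mathcal E+2\int\theta au_\psi^2
\le C\Big(\mathcal E+\mathcal D+\int aF_2Y^2\Big).
\end{equation}

Next take $F=F_2$ and $\chi=1$ in \eqref{id}. With $X=n\theta_\psi/\tilde\theta$,
the dissipation is
\[
aF_2\big(k(1-\tfrac1n)X^2-4(1+k)XY+20Y^2\big)\ge caF_2Y^2
\]
for large $n$, by Lemma \ref{alg}(i) with $Z=0$. The terms containing $g$ are
nonpositive. The heating term is at most
$n\tilde\theta^{n-1}u^{-2}aY^2\le(\frac c2F_2+Cu^{2n-4})aY^2$. Hence
\begin{equation}\label{e2}
\frac d{dt}\int F_2+c\int aF_2Y^2\le C\mathcal D .
\end{equation}

For $F=F_3$, Young's inequality gives
\begin{equation}\label{e3}
\frac d{dt}\int F_3+c\int a\tilde u^{2n-6}u_\psi^2
\les\int(1+\tilde\theta)\tilde u^{2n-6}\les\int(F_2+F_3+\tilde u^2)\les\mathcal E .
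\end{equation}

Finally, multiply the velocity equation by $u-\bar u$. The source
$(u-\bar u)(g\theta/u-\bar u_t)$ equals
\[
g\theta-g\theta\frac{\bar u}u-(u-\bar u)\bar u_t\quad(\psi<1),\qquad
-g\theta\frac{(u-U)^2}{uU}+\frac gU(u-U)(\theta-\Theta)\quad(\psi>1).
\]
Therefore
\begin{equation}\label{e4}
\frac d{dt}\int F_4+c\int\Big(au_\psi^2
+g\frac{\bar u}u{\bf 1}_{\{u\le\bar u/2\}}\Big)\le C\mathcal E .
\end{equation}

The left sides of \eqref{e3} and \eqref{e4} control $\mathcal D$. Add to
\eqref{e1} a large multiple of \eqref{e2} and a still larger multiple of
\eqref{e3} and \eqref{e4}, and apply Gronwall's inequality. This bounds
$\mathcal E$ and all dissipation terms, for every large $n$. To finish, note that
$\tilde\theta^n\le\tilde\theta^{2n}u^{-4}+u^4{\bf 1}_{\{\theta>K\}}$ and
$|\{\theta>K\}|\les\int F_1$.
\end{proof}

\medskip\noindent{\bf Step 2: Weighted estimates at the wall}

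\begin{lemma}\label{Hu}
If $s\in(2,3)$ is close enough to $2$, then for every sufficiently large $n$
\[
\sup_t\int\psi^{-s}\theta^{-4}(u-\e)^n
+\iint\psi^{-s}\theta^{-4}(u-\e)^{n-2}au_\psi^2\le C .
\]
\end{lemma}

\begin{proof}
Take $F=(u-\e)^n\theta^{-4}$ and $\chi=\psi^{-s}$ in \eqref{id}. Since
$F=O(\psi^n)$, there are no boundary terms at $0$. Put
\[
X=\frac{nu_\psi}{u-\e},\qquad Y=\frac{\theta_\psi}\theta,\qquad Z=\frac1\psi .
\]
The two integrands after the time derivative in \eqref{id} add up to
\begin{equation}\label{d1}
\chi aF\big((1-\tfrac1n)X^2-4(1+k)XY+20kY^2-sZ(X-4kY)\big).
\end{equation}
By \eqref{A},
\[
(aF\psi^{-s-1})_\psi=\chi aFZ\Big(X+\frac{u_\psi}u-(4+b)Y-(s+1)Z\Big).
\]
The integral of this expression over $I$ is nonnegative, and
$|u_\psi/u|\le|X|/n$. Subtract twice this expression from \eqref{d1}. The result
is $\chi aF$ times a form whose coefficients differ from those of $kQ_{1/k,b}$ by
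$O(\frac1n+s-2)$. The heating term is nonpositive because $F_\theta\le0$. Thus
Lemma \ref{alg}(i) yields
\[
\frac d{dt}\int\chi F+c\int\chi aF(X^2+Z^2)
\le C\int\chi F+C\int\frac{\chi\theta F}{u(u-\e)} .
\]

The last integrand is at most $C\psi^{-s}(u-\e)^{n-2}$. Its integral over
$\psi\ge1$ is bounded by Lemma \ref{energy}. Where
$(u-\e)^3\ge C_1\psi^2\theta^{3/2}$ with $C_1$ large, it is absorbed by
$c\chi aFZ^2$, in view of \eqref{A}. On the rest of $(0,1)$ it is at most
$C\theta^{n/2}$, and Lemma \ref{energy} applies again. Gronwall's inequality
finishes the proof.
\end{proof}

Let $C_0=\max|\tw'+g\tw|$ and, for $\lambda\ge0$,
\[
J_\lambda(t)=\int\psi^{-s}(|h|-\lambda)_+^nu^{-4}.
\]

\begin{lemma}\label{Hh}
If $s\in(2,3)$ is close enough to $2$, then for every sufficiently large $n$ and
all $0\le t_1\le t$,
\begin{gather}
J_{C_0(t-t_1)}(t)\le J_0(t_1)+C,\label{J1}\\
J_0(t)+c\int_{t_1}^t\!\!\int\psi^{-s-2}a|h|^nu^{-4}
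\le J_0(t_1)+C+C\int_{t_1}^t\!\!\int\psi^{-s}|h|^{n-1}u^{-4}.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda=C_0(t-t_1)$ or $\lambda=0$, and put $z=(|h|-\lambda)_+$. Take
$F=z^nu^{-4}$ and $\chi=\psi^{-s}$ in \eqref{id}. Now let $X=nz_\psi/z$,
$Y=u_\psi/u$ and $Z=1/\psi$. In place of \eqref{d1} we get
\[
\chi aF\big(k(1-\tfrac1n)X^2-4(1+k)XY+20Y^2-sZ(kX-4Y)\big).
\]
We subtract $2k$ times
\[
(aF\psi^{-s-1})_\psi=\chi aFZ\Big(X-3Y-b\frac{\theta_\psi}\theta-(s+1)Z\Big).
\]
Since $z\les\theta$, we have $|\theta_\psi/\theta|\les|X|/n$ where $z>0$, with a
constant independent of $n$. The resulting form is thus a small perturbation of
$Q_{k,-1}$, and the dissipation is at least $c\int\chi aF(Y^2+Z^2)$.

The heating term is at most $n\chi z^{n-1}u^{-4}(u-\e)^2aY^2$. It is absorbed
where $z\ge C_1(u-\e)^2$ with $C_1$ large. Elsewhere $\theta\les1+(u-\e)^2$, and
the heating term is bounded by
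\[
C\chi(u-\e)^{2n-6}au_\psi^2
\les\chi\theta^{-4}\big((u-\e)^{2n-6}+(u-\e)^{2n+2}\big)au_\psi^2 .
\]
Lemma \ref{Hu}, with exponents $2n-4$ and $2n+4$, bounds its integral over space
and time.

For the remaining terms, $F_u\le0$ and
\[
F_t-g\theta F_\theta
=-nz^{n-1}u^{-4}\big(g|h|+(\tw'+g\tw)\,{\rm sgn}\,h+\lambda'\big).
\]
This is nonpositive if $\lambda'=C_0$. It is at most $C|h|^{n-1}u^{-4}$ if
$\lambda=0$.
\end{proof}

We fix such an $s$ from now on.

\medskip\noindent{\bf Step 3: $H^1$-estimates of $w$ and $\theta$}

In this step and the next, $\chi=\min\{\psi,1\}^2$. Note that $(\chi')^2\le4\chi$.

\begin{lemma}\label{H1u}
We have
\[
\sup_t\int\chi\theta^{-1/4}w_\psi^2+\iint\chi a\theta^{-1/4}
\Big(w_{\psi\psi}^2+\frac{\theta_\psi^2w_\psi^2}{\theta^2}
+\frac{\gamma u_\psi^2w_\psi^2}\theta\Big)\le C .
\]
\end{lemma}

\begin{proof}
Let $r=\frac14$, $X=w_{\psi\psi}$, $Y=\theta_\psi w_\psi/\theta$ and
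$Z=\chi'w_\psi/\chi$. The velocity equation reads $w_t=a(X-bY)+2g\theta$. The
function $\chi\theta^{-r}w_\psi$ vanishes at both ends of $I$, so we may subtract
$2g\Theta$ from $w_t$ when we integrate by parts. Using both equations in
\eqref{app}, we obtain
\begin{align*}
\frac d{dt}\int\chi\theta^{-r}w_\psi^2
={}&-2\int\chi\theta^{-r}(X-rY+Z)\big(a(X-bY)+2g(\theta-\Theta)\big)\\
&+kr\int\chi a\theta^{-r}Y\big(2X-(r+1)Y+Z\big)
-r\int\chi\theta^{-r}w_\psi^2\Big(\frac{\gamma au_\psi^2}\theta-g\Big).
\end{align*}
By Lemma \ref{alg}(ii), \eqref{A} and Cauchy's inequality,
\begin{align*}
\frac d{dt}\int\chi\theta^{-r}w_\psi^2
&+c\int\chi a\theta^{-r}\Big(X^2+Y^2+\frac{\gamma u_\psi^2w_\psi^2}\theta\Big)\\
&\le C\int\Big(\chi\theta^{-r}w_\psi^2+aw_\psi^2
+g\,\theta^{1/2}(\theta-\Theta)^2\frac\chi u\Big).
\end{align*}
Since $\chi\les\bar u$, the last term is bounded by a multiple of
\[
(\theta-\Theta)^2+g\frac{\bar u}u{\bf 1}_{\{u\le\bar u/2\}}\quad\text{if }\theta\le2K,
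\qquad\tilde\theta^n(1+u^{-4})\quad\text{if }\theta>2K .
\]
Lemma \ref{energy} controls these terms and also $\iint aw_\psi^2$. We conclude by
Gronwall's inequality.
\end{proof}

Let $M=1+\sup(u+\theta)$, the supremum being over $[0,T']\times I$.

\begin{lemma}\label{H1t}
There is an absolute constant $N_0$ such that
\[
\sup_t\int\chi\big(u^2u_\psi^2+u^4\theta_\psi^2\big)\le CM^{N_0}.
\]
\end{lemma}

\begin{proof}
The first term is covered by Lemma \ref{H1u}. For the second, we use the Kirchhoff
variable $V=V(\theta)$ with $V'=\mu/\theta$. With $Y=u_\psi/u$, it satisfies
\[
V_t+g\mu=a\big(kV_{\psi\psi}+kYV_\psi+V'\gamma u_\psi^2\big).
\]
Also $V_\psi\mu(\theta)_\psi\ge0$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\chi u^4V_\psi^2\le{}&
-2\int\chi au^4\Big(V_{\psi\psi}+\big(4Y+\tfrac{\chi'}\chi\big)V_\psi\Big)
\big(kV_{\psi\psi}+kYV_\psi+V'\gamma u_\psi^2\big)\\
&-4\int\chi au^4YV_\psi\Big(2V_{\psi\psi}+\big(3Y+\tfrac{\chi'}\chi\big)V_\psi\Big)
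+4\int\chi g\theta u^2V_\psi^2\\
\le{}&C\int\chi aw_\psi^2\big(V_\psi^2+(V')^2u^2\gamma u_\psi^2\big)
+C\int(au^4+\theta u^2)V_\psi^2 .
\end{align*}
In the last step the terms with $V_{\psi\psi}$ were absorbed by
$-2k\chi au^4V_{\psi\psi}^2$. The quantities $u$, $\theta$, $A^{\pm1}$ and
$(V')^{\pm1}$ are all $\les M$. So, up to a fixed power of $M$, the right side is
bounded by the integrands of the space-time integrals in Lemmas \ref{energy} and
\ref{H1u}.
\end{proof}

\medskip\noindent{\bf Step 4: Upper bounds, and continuity of $\theta$ at the wall}

\begin{lemma}\label{sup}
We have $M\le C$.
\end{lemma}

\begin{proof}
Let $\psi\le1$. We integrate from the wall and use the Cauchy--Schwarz inequality
with Lemmas \ref{Hu} and \ref{H1t}. This gives
\begin{gather}
(u-\e)^{\frac n2+2}\les\Big(\int_0^1\psi^{-2}(u-\e)^n\Big)^{\frac12}
\Big(\int\chi u^2u_\psi^2\Big)^{\frac12}\les M^{2+\frac{N_0}2},\nonumber\\
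(|h|-\lambda)_+^{\frac n2+1}\les\psi^{\frac{s-2}2}J_\lambda(t)^{\frac12}
M^{\frac{N_0}2}.\label{pt}
\end{gather}
By \eqref{J1} with $t_1=0$, $J_{C_0t}(t)\le C$.

For $\psi\ge1$ we integrate the derivatives of $\tilde u^{n/2+2}$ and
$\tilde\theta^{n/2+1}$ from $1$ to $\psi$. By Lemmas \ref{energy} and \ref{H1t},
the increments are $\les M^{N_0/2}$. Altogether $M\le CM^{(4+N_0)/(n+2)}$. Since
$N_0$ does not depend on $n$, it suffices to take $n$ large.
\end{proof}

We fix such an $n\ge8$ and put $\delta=(s-2)/(n+2)<\frac12$. We now have
$c\le A\le C$. Let $A_{\rm w}(t)$ be the value of $A$ at $\theta=\tw(t)$.

\begin{lemma}\label{hold}
We have $|h|\le C\psi^\delta$.
\end{lemma}

\begin{proof}
By \eqref{pt} it suffices to bound $J_0$. Let
\[
N=n+3,\qquad\omega=\min\{\psi^N,\psi^{-2}\},\qquad\Lambda(t)=\int\omega u^{-N}.
\]
We show that a bound for $J_0+\Lambda$ at a time $t_1$ implies a bound on
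$[t_1,t_1+\tau]$, where $\tau>0$ does not depend on the bound at $t_1$. Finitely
many steps then prove the lemma.

By \eqref{J1} and \eqref{pt}, $|h|\le C_0(t-t_1)+C\psi^\delta$. Hence there are
such a $\tau$, and a $\psi_1\in(0,1)$ which may depend on the bound at $t_1$, with
\begin{equation}\label{near}
|A-A_{\rm w}|\le\frac A{2N}\qquad\text{for }t_1\le t\le t_1+\tau,\ \psi\le\psi_1 .
\end{equation}
Identity \eqref{id} gives $\Lambda'\le\int S$, where
\[
S=NAu^{-N}\big(\omega'u_\psi-(N+1)\omega u_\psi^2/u\big).
\]
For $\psi\ge\psi_1/2$ we have $|\omega'|\les\omega$, and so
$S\le C\omega u^{-N}$.

For $\psi\le\psi_1$ put $G=\psi^{N-2}u^{1-N}$ and $Y=\psi u_\psi/u$. Then
$(\psi G)_\psi=(N-1)G(1-Y)$, and
\[
S=-NAG\big(N(Y-1)^2+Y^2\big)-N^2(A-A_{\rm w})G(Y-1)
+\frac{N^2A_{\rm w}}{N-1}(\psi G)_\psi .
\]
Since $(Y-1)^2+Y^2\ge\frac12|Y-1|$, the sum of the first two terms is nonpositive
by \eqref{near}. We split $\int S$ with a cutoff which equals $1$ on
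$[0,\psi_1/2]$ and $0$ beyond $\psi_1$, and integrate the last term by parts. This
gives $\Lambda'\le C\Lambda$.

It remains to estimate the last integral in \eqref{J2}. For $\psi\ge1$ its
integrand is $\les\omega u^{-N}$. Where $\psi\le1$ and $|h|\ge C_1\psi^2/u$ with
$C_1$ large, it is absorbed by the left side of \eqref{J2}. Elsewhere it is
$\les\psi^{2n-2-s}u^{-N}\le\omega u^{-N}$. So $J_0$ is bounded on
$[t_1,t_1+\tau]$.
\end{proof}

\medskip\noindent{\bf Step 5: Two-sided bounds of the velocity}

\begin{lemma}\label{two}
Let $\xi=\min\{\psi+\e^2,1\}$. Then $c\xi\le w\le C\xi$.
\end{lemma}

\begin{proof}
We use De Giorgi's method. For the upper bound let $\ell\ge M^2$ be large and
$z=(w-\ell\xi)_+$. For the lower bound let $\ell$ be small and $z=(\ell\xi-w)_+$.
In both cases $z=0$ at $t=0$ and at $\psi=0$. Multiply the velocity equation by
$\pm z$, the upper sign referring to the upper bound. We get
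\[
\mathcal Z'+\frac12\int Az_\psi^2=\mp\frac\ell2\int A\xi'z_\psi\pm\int\frac{g\theta z}u,
\qquad
\mathcal Z=\frac13\int_{\{z>0\}}\big(u-\sqrt{\ell\xi}\big)^2\big(u+2\sqrt{\ell\xi}\big).
\]
We write
\[
\int A\xi'z_\psi=\int_{\{\xi<1\}}\big(A-A_{\rm w}(1-\xi^2)\big)z_\psi
+2A_{\rm w}\int_{\{\xi<1\}}\xi z .
\]
The bracket is $O(\xi^\delta)$ by Lemma \ref{hold}.

For the upper bound, the last term has a good sign. Also $z=0$ where $\xi=1$, and
the source is $\les\int\sqrt\xi\,(z/\xi)$, which we treat with Hardy's inequality.
For the lower bound, the source has a good sign and $z\le\ell$. In both cases
\begin{equation}\label{DG}
\sup_t\mathcal Z+\iint z_\psi^2\le C\ell^2m(\ell),\qquad
m(\ell)=\iint_{\{z>0,\ \xi<1\}}\xi^{2\delta}.
\end{equation}

Let $\phi=\min\{z/(\ell\xi),1\}{\bf 1}_{\{\xi<1\}}$. Then
\[
\ell^{3/2}\int\xi^{3/2}\phi^2\les\mathcal Z,\qquad
\int\phi^2+\sup_\psi\xi\phi^2\les\ell^{-2}\int z_\psi^2 .
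\]
With $\sigma=4\delta/5$, H\"older's inequality and \eqref{DG} give
\[
\iint\xi^{2\delta}\phi^{2+2\sigma}\le\Big(\iint\phi^2\Big)^{1-\sigma}
\Big(\iint\xi^{5/2}\phi^4\Big)^\sigma\les\ell^{\sigma/2}m(\ell)^{1+\sigma}.
\]

Take the levels $\ell_i=(2-2^{-i})\ell$ for the upper bound and
$\ell_i=(1+2^{-i})\ell/2$ for the lower bound. Then $\phi_i\ge2^{-i-2}$ on
$\{z_{i+1}>0,\ \xi<1\}$. Hence $Y_i=\sqrt\ell\,m(\ell_i)$ satisfies
\[
Y_{i+1}\le C\,16^iY_i^{1+\sigma},
\]
with $C$ independent of $\ell$.

For the lower bound, $Y_0\les\sqrt\ell$. For the upper bound, $z_0>0$ forces
$\xi\le M^2/\ell$, so $Y_0\les\ell^{-1/2}$. In either case we can fix $\ell$,
independently of $\e$, so that $Y_i\to0$. By \eqref{DG}, $\mathcal Z$ vanishes at
the limiting level. This is the required bound on all of $I$.
\end{proof}

\medskip\noindent{\bf Passage to the limit:}

We have shown that $\e\le u\le C$ and $c\le\theta\le C$. For fixed $\e$,
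Lemma \ref{reg} therefore bounds all derivatives away from $t=0$, and the solution
of \eqref{app} extends to $[0,T]$.

By Lemmas \ref{two} and \ref{reg}, all derivatives are bounded on compact subsets
of $[0,T]\times(0,\infty)$, uniformly for small $\e$. A subsequence converges to a
smooth solution of \eqref{VM} which satisfies \eqref{bounds}.

On $[0,T]\times[1,\infty)$ the pair $(u-U,\theta-\Theta)$ is square integrable by
Lemma \ref{energy} and Lipschitz by Lemma \ref{reg}. It thus tends to zero as
$\psi\to\infty$, uniformly in $t$. This proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

To recover $v$ we need bounds for $t$-derivatives at the wall. We obtain them,
together with uniqueness, from one stability estimate. Let $d=\psi/(1+\psi)$. We
write \eqref{VM} as $\mathcal P_1=\mathcal P_2=0$, where
\begin{align*}
\mathcal P_1(w,\theta)&=w_t-aw_{\psi\psi}+\frac{ab}\theta\theta_\psi w_\psi-2g\theta,\\
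\mathcal P_2(w,\theta)&=\theta_t-ka\Big(\theta_{\psi\psi}+\frac{w_\psi}{2w}\theta_\psi
-\frac b\theta\theta_\psi^2\Big)-\frac{aw_\psi^2}{4w}+g\theta .
\end{align*}
We call a smooth pair $(w,\theta)$ \emph{admissible} if $cd\le w\le Cd$,
$c\le\theta\le C$ and, for some $\delta\in(0,\frac12]$,
\begin{equation}\label{ad}
|h|+d|\theta_\psi|+d^2|\theta_{\psi\psi}|
+d\Big|\frac{w_\psi}w-\frac{d'}d\Big|+d|w_{\psi\psi}|\le Cd^\delta .
\end{equation}

\begin{lemma}\label{adm}
Every classical solution of \eqref{VM} with data $(u_0,\theta_0)$ which satisfies
\eqref{bounds} is admissible, possibly with a smaller $\delta$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\frac12$. Given $(t_0,\psi_0)$, put $r=d(\psi_0)$ and
rescale by
\begin{equation}\label{sc}
\psi=\psi_0+\tfrac12r\hat\psi,\qquad t=t_0+r^{3/2}\hat t,\qquad u=\sqrt r\,\hat u .
\end{equation}
The new system and its initial data satisfy the hypotheses of Lemma \ref{reg}
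uniformly. In the new variables $h$ solves a linear equation with smooth
coefficients, source $O(r)$ and initial data $O(\sqrt r)$. Hence, for every $j$,
\[
|\partial_\psi^jw|\les d^{1-j},\qquad|\partial_\psi^jh|\les d^{\delta-j}.
\]
It remains to treat the last two terms of \eqref{ad} near the wall. Extend $w$ and
$a$ to $t<0$ by their values at $t=0$. For $\psi\le1$ and $t\le T$,
\[
|w_t-aw_{\psi\psi}|\les\psi^{\delta-1/2},\qquad c\sqrt\psi\le a\le C\sqrt\psi .
\]

For $r\le1$ let $Q_r=(t_0-r^{3/2},t_0]\times(0,r)$. Let $m_-$ and $m_+$ be the
infimum and supremum of $w/\psi$ on $Q_r$, and put $o(r)=m_+-m_-$. One of the
functions $w-m_-\psi$ and $m_+\psi-w$ is at least $o(r)\psi/2$ on half of the box
\[
(t_0-\tfrac34r^{3/2},t_0-\tfrac12r^{3/2})\times(\tfrac r4,\tfrac r2).
\]
Add $C(r^\delta\psi-\psi^{1+\delta})$ to this function. For large $C$ the sum $f$
is a nonnegative supersolution of $\partial_t-a\partial_\psi^2$ in $Q_r$.

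Let $r_1=\vartheta r$, where $\vartheta$ is a small constant. The weak Harnack
inequality of Krylov and Safonov \cite[Chapter VII]{Li} gives $f\ge c\,o(r)r_1$ on
$[t_0-\frac14r^{3/2},t_0]\times\{r_1\}$.

For $t_1\in[t_0-r_1^{3/2},t_0]$ consider
\[
B=\frac\psi{r_1}+\Big(\frac\psi{r_1}\Big)^{3/2}-c_0\frac{t_1-t}{r_1^{3/2}},
\qquad t_1-\frac2{c_0}r_1^{3/2}\le t\le t_1,\quad0\le\psi\le r_1 .
\]
This is a subsolution if $c_0$ is small, independently of $\vartheta$. It is
nonpositive at the wall and at the initial time, and at most $2$ on $\psi=r_1$.
Choose $\vartheta$ with $(1+2/c_0)\vartheta^{3/2}\le\frac14$. Comparison gives
$f(t_1,\psi)\ge c\,o(r)\psi$, and therefore
\[
o(\vartheta r)\le(1-c)\,o(r)+Cr^\delta .
\]
After decreasing $\delta$, iteration gives $o(r)\les r^\delta$. Thus
$w-m_-\psi=O(r^{1+\delta})$ in $Q_r$. Schauder's estimate for this function, in
the variables \eqref{sc} at $\psi_0=r/2$, yields
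$|w_\psi-w/\psi|+\psi|w_{\psi\psi}|\les\psi^\delta$.
\end{proof}

Let $\eta=\delta/3$. For functions $W,H$ of $\psi$ put
\[
\|(W,H)\|=\sup_{\psi>0}\Big(d^{\eta-1}\big(|W|+d|W_\psi|\big)
+d^{-\eta}\big(|H|+d|H_\psi|\big)\Big).
\]

\begin{lemma}\label{stab}
Let $(w,\theta)$ be a solution as in Lemma \ref{adm}. Let $(w^*,\theta^*)$ be
admissible on $[0,T']\subset[0,T]$, with the same $\delta$, and suppose that
\[
|\mathcal P_1(w^*,\theta^*)|\le\lambda d^{-\frac12-\eta},\qquad
|\mathcal P_2(w^*,\theta^*)|\le\lambda d^{-\frac32+\eta}.
\]
Then $\mathcal N(t)=\|(w-w^*,\theta-\theta^*)(t)\|$ satisfies
$\mathcal N(t)\le C(\mathcal N(0)+\lambda)$ on $[0,T']$.
\end{lemma}

\begin{proof}
Let $W=w-w^*$, $H=\theta-\theta^*$ and $\mathcal N_\tau=\sup_{[0,\tau]}\mathcal N$.
This quantity is finite by \eqref{ad}. Subtracting the equations gives
\[
\mathcal L_1W:=W_t-aW_{\psi\psi}=f_1,\qquad
\mathcal L_2H:=H_t-ka\Big(H_{\psi\psi}+\frac{d'}{2d}H_\psi\Big)=f_2 .
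\]

The differences of the coefficients $a$ and $ab/\theta$ are
$\les\mathcal N_\tau d^{1/2-\eta}$. Those of $aw_\psi/w$ and $aw_\psi^2/w$ are
$\les\mathcal N_\tau d^{-1/2-\eta}$. By \eqref{ad}, apart from the residuals, the
terms of $f_1$ are
$\les\mathcal N_\tau(d^{\delta-\eta-1/2}+d^{\eta-1/2})$ and those of $f_2$ are
$\les\mathcal N_\tau d^{\delta-\eta-3/2}$. Since $\delta=3\eta$,
\begin{equation}\label{f}
d^{\eta-1}|f_1|+d^{-\eta}|f_2|\les d^{-3/2}(d^\eta\mathcal N_\tau+\lambda).
\end{equation}

Because $d$ is concave and $\eta<\frac12$,
\[
d^{\eta-1}\mathcal L_1d^{1-\eta}\ge c\,(d')^2d^{-3/2},\qquad
d^{-\eta}\mathcal L_2d^\eta\ge c\,(d')^2d^{-3/2}.
\]
For $\nu\in(0,1)$ let
\[
\beta(t)=\mathcal N(0)+C(\nu^\eta\mathcal N_\tau+\lambda)
+C_\nu t(\mathcal N_\tau+\lambda).
\]
Then $\mathcal L_1(\beta d^{1-\eta})\ge|f_1|$ and
$\mathcal L_2(\beta d^\eta)\ge|f_2|$. Indeed, the second term of $\beta$ suffices
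for $\psi\le\nu$, and the third for $\psi\ge\nu$. The functions $W,H$ are bounded
and vanish at the wall. The maximum principle gives $|W|\le\beta d^{1-\eta}$ and
$|H|\le\beta d^\eta$.

In the variables \eqref{sc}, both operators are uniformly parabolic with smooth
coefficients, on a time interval of length at most
$l=\min\{1,\tau r^{-3/2}\}$. The interior gradient estimate and Duhamel's formula
bound the gradient of a solution by its supremum, its initial gradient, and
$\sqrt l$ times the supremum of the source. We use \eqref{f} and
$r^\eta\sqrt l\le\tau^{2\eta/3}$ to get
\[
\mathcal N_\tau\le C\big(\beta(\tau)+\tau^{2\eta/3}\mathcal N_\tau+\lambda\big).
\]
Choosing first $\nu$ and then $\tau$ small, we obtain
$\mathcal N_\tau\le C(\mathcal N(0)+\lambda)$. We repeat the argument on
successive intervals of length $\tau$.
\end{proof}

\begin{lemma}\label{time}
If \eqref{comp} holds, then $|w_t|\les d^{1-\eta}$ and $|h_t|\les d^\eta$.
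\end{lemma}

\begin{proof}
Let $w_1,h_1$ be the values of $w_t,h_t$ at $t=0$ given by the equations. The left
sides of \eqref{comp} equal $\rho_0w_1/2$ and $\rho_0u_0h_1$. So near the wall
$w_1$ and $h_1$ are smooth functions of $\sqrt\psi$, with $w_1=O(\psi)$ and
$h_1=O(\sqrt\psi)$. Consequently
\[
w^*=w_0+tw_1,\qquad\theta^*=\tw(t)+\theta_0-\tw(0)+th_1
\]
is admissible for small $t$. Its residuals vanish at $t=0$, and their
$t$-derivatives are $O(d^{-1/2})$ and $O(d^{-1})$ respectively. Lemma \ref{stab}
on $[0,\sigma]$, with $\lambda=C\sigma$, gives
\[
\|(w,h)(\sigma)-(w,h)(0)\|\le C\sigma
\]
for small $\sigma>0$.

Next take $w^*(t)=w(t+\sigma)$ and $\theta^*(t)=\tw(t)+h(t+\sigma)$. This pair is
admissible. Its residuals come only from the shifts of $p,g,\tw,\tw'$. By
\eqref{ad} they are $O(\sigma d^{\delta-1/2})$ and $O(\sigma d^{\delta-3/2})$.
Lemma \ref{stab} now gives $\|(w,h)(t+\sigma)-(w,h)(t)\|\le C\sigma$ on
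$[0,T-\sigma]$. Divide by $\sigma$ and let $\sigma\to0$.
\end{proof}

\medskip\noindent{\bf Return to the physical variables:}

For the solution of Theorem \ref{T1} define
\[
\rho=\frac p{R\theta},\qquad x=t,\qquad
y(t,\psi)=\int_0^\psi\frac{d\psi'}{\rho u},\qquad v=u\,y_t .
\]
By \eqref{bounds}, $y$ is comparable to $\sqrt\psi$ for $\psi\le1$ and to $\psi$
for $\psi\ge1$. Hence $c\min\{y,1\}\le u\le C\min\{y,1\}$.

Lemma \ref{time} gives $|\partial_t(\rho u)^{-1}|\les d^{-1/2-\eta}$, which is
integrable at the wall. So $y_t$ is continuous, and $v$ is continuous and vanishes
at $y=0$. The inverse function satisfies $\psi_y=\rho u$ and $\psi_x=-\rho v$.
This gives the first equation of \eqref{P}, and the other two follow from
\eqref{VM} by the chain rule. They can be written as
\[
(\mu u_y)_y=\tfrac12\rho w_t+p',\qquad
(\kappa\theta_y)_y=\rho u(\theta_t+g\theta)-\mu u_y^2 .
\]
By Lemma \ref{time}, the first right side is bounded and continuous up to the
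wall. Integrating from $y=1$ shows the same for $\mu u_y$, and then for the second
right side and for $\kappa\theta_y$. For $y\ge1$ we use Lemma \ref{reg}. Thus
$u_y,\theta_y,u_{yy},\theta_{yy}$ are bounded and continuous. The lower bound for
$u$ gives $u_y(x,0)\ge c$.

Finally, the von Mises transformation turns any classical solution into a solution
of \eqref{VM} which satisfies \eqref{bounds} with $\delta=\frac12$. Two such
solutions with the same data are admissible by Lemma \ref{adm}. They coincide by
Lemma \ref{stab} with $\lambda=0$. Theorem \ref{T2} is proved. \qed

\end{document}
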